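\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\Z{\mathbb{Z}}
\def\({\left(}
\def\){\right)}
\def\rf#1{\left\lceil#1\right\rceil}

\begin{document}

\title[Products of Fourteen Small Integers]
{A Short Proof of the Harman--Shparlinski Theorem on Products of Small Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Short products, residue classes, character sums, smooth numbers}

\begin{abstract}
We give a short proof of the theorem of Harman and Shparlinski that, modulo a
large cube-free $q$, each reduced residue class is a product of $14$ positive
integers not exceeding $q^{1/(4e^{1/2})+\varepsilon}$. We show that seven
factors cover more than half of the classes and apply the pigeonhole principle.
Apart from the Burgess bound, only the Mertens formula, the divisor bound and
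the orthogonality of characters are used.
\end{abstract}

\maketitle

\section{Introduction}

Call a positive integer $y$-smooth if it has no prime factor larger than $y$,
and put
$$
\beta=\frac{1}{4e^{1/2}}=0.1516\ldots,
$$
which is the exponent in the bound of Burgess~\cite{Burg1} for the least
quadratic nonresidue. Harman~\cite{Harm} found a $q^{\beta+\varepsilon}$-smooth
integer in each reduced class modulo a large cube-free $q$, and
Garaev~\cite{Gar} wrote each such class as a product of $8$ integers up to
$q^{1/4+\varepsilon}$. Building on both works, Harman and
Shparlinski~\cite[Theorem~1]{HaSh} obtained the following result, of which we
give a new proof.

\begin{theorem}
\label{thm:main}
Let $\varepsilon>0$. If $q$ is cube-free and sufficiently large in terms of
$\varepsilon$, then for every integer $a$ coprime to $q$ the congruence
$$
n_1\cdots n_{14}\equiv a \pmod q,\qquad
1\le n_1,\ldots,n_{14}\le q^{\beta+\varepsilon},
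$$
has a solution in integers.
\end{theorem}

The proof in~\cite{HaSh} counts solutions in one prescribed class. It uses two
variables of size $q^{1/4+\varepsilon}$, made smooth by an inequality of Balog,
together with $33$ primes of three different sizes. This requires an asymptotic
formula with arbitrary weights, a sieve bound to handle coprimality to $q$, and
a regrouping of the factors adapted to the three sizes. Munsch and
Shparlinski~\cite{MuSh} follow the same plan for smooth square-free numbers.

Our argument rests on two observations. First, it is enough to cover more than
half of the reduced classes with seven factors. More than half of the integers
$m\le q^{1/4+\varepsilon}$ are $q^{\beta+\varepsilon}$-smooth. So if the
products $mr$, with $r$ a product of very small integers, are equidistributed
when $m$ is \emph{unrestricted}, then those with $m$ smooth must occupy more
than half of the classes. Smoothness thus never enters a character sum. Second,
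instead of requiring the variables to be coprime to $q$, we delete from them
the primes dividing $q$. All variables then run over full intervals, and no
sieve is needed.

The other ideas are borrowed. The count of smooth numbers is Vinogradov's, from
his work on the least nonresidue. Garaev~\cite{Gar} splits the characters
according to the size of a very short sum, as we do in Lemma~\ref{lem:equi},
and he also passes from almost all classes to all classes by doubling the number
of factors. Greedy grouping of factors, as in Lemma~\ref{lem:pack}, is used
in~\cite{HaSh}.

We note that under the Generalised Riemann Hypothesis the theorem is immediate,
even with $1/7$ in place of $\beta$, see~\cite[Section~4]{HaSh}. Proofs of a
zero-free half-plane for Dirichlet $L$-functions~\cite{OAI}, and of that
hypothesis itself~\cite{Alp}, have recently been announced. These statements
lie far deeper than Theorem~\ref{thm:main}, and nothing here depends on them.

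\section{Preparations}

\subsection{Notation}

We fix $\varepsilon$, assuming as we may that $0<\varepsilon<1/2$, and take $q$
to be sufficiently large. Each $o(1)$ refers to $q\to\infty$ and is uniform in
characters, residue classes and sets of classes. The letter $p$ denotes a
prime, $\Z_q^*$ is the group of reduced classes modulo $q$, and $\chi$ runs over
its $\varphi(q)$ characters, $\chi_0$ being the principal one. As usual,
$\chi(n)=0$ if $\gcd(n,q)>1$. We put
\begin{equation}
\label{eq:param}
y=q^{\beta+\varepsilon},\qquad N=\rf{q^{1/4+\varepsilon}},\qquad Z=\rf{q^{1/140}}.
\end{equation}

Let $n^*$ be the largest divisor of $n$ that is coprime to $q$, so that
$(mn)^*=m^*n^*$. For an integer $X\ge1$ we write
$$
S_X(\chi)=\frac1X\sum_{n=1}^X\chi(n^*).
$$

\subsection{Two elementary facts}

Let $\cD$ be the set of positive integers $d\le q^2$ all of whose prime factors
divide $q$. Every $n\le q^2$ is uniquely the product of an element of $\cD$ and
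an integer coprime to $q$, the latter being $n^*$. For any fixed $\sigma>0$,
$$
\#\cD\le q^{2\sigma}\prod_{p\mid q}\(1-p^{-\sigma}\)^{-1}\ll_\sigma q^{3\sigma},
$$
because $(1-p^{-\sigma})^{-1}\le p^\sigma$ as soon as $p^\sigma\ge2$. Hence
\begin{equation}
\label{eq:D}
\#\cD=q^{o(1)}.
\end{equation}

The second fact produces the small factors.

\begin{lemma}
\label{lem:pack}
Let $k\ge3$. Suppose that $m\le y^2$ is $y$-smooth, that $r$ is $Z$-smooth, and
that $mrZ^{k-1}\le y^k$. Then $mr$ is a product of $k$ positive integers not
exceeding $y$.
\end{lemma}

\begin{proof}
Write $m$ as a product of as few integers up to $y$ as possible. Any two of them
have product greater than $y$, so there are at most three. Append ones to
obtain $k$ factors. Now take the prime factors $p$ of $r$ one at a time, with
multiplicity, and multiply the currently smallest factor $b$ by $p$. At each
step $b^kp\le mr$, so $(bp)^k\le mrZ^{k-1}\le y^k$, that is, $bp\le y$.
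\end{proof}

\subsection{Character sums}

We use the Burgess bound~\cite{Burg2} in the following form: for a fixed integer
$\nu\ge2$, cube-free $q$, $\chi\ne\chi_0$ and all $X>0$,
\begin{equation}
\label{eq:Burg}
\Bigl|\sum_{n\le X}\chi(n)\Bigr|\le X^{1-1/\nu}q^{(\nu+1)/(4\nu^2)+o(1)}.
\end{equation}
See also~\cite[Theorem~12.6]{IwKow}, where $\chi$ is primitive. The general case
follows by M\"obius inversion at the cost of a factor $\tau(q)=q^{o(1)}$, where
$\tau$ is the divisor function.

\begin{lemma}
\label{lem:max}
There is $\eta=\eta(\varepsilon)>0$ such that $|S_N(\chi)|\le q^{-\eta}$ for all
large cube-free $q$ and all $\chi\ne\chi_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:D} and~\eqref{eq:Burg},
$$
|S_N(\chi)|=\frac1N\Bigl|\sum_{d\in\cD}\,\sum_{n\le N/d}\chi(n)\Bigr|
\le q^{-\varepsilon/\nu+1/(4\nu^2)+o(1)},
$$
and it remains to fix $\nu\ge1/\varepsilon$.
\end{proof}

Given positive integers $X_1,\ldots,X_k$ and $a\in\Z_q^*$, let $f(a)$ be the
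proportion of integer tuples $(n_1,\ldots,n_k)$, $1\le n_i\le X_i$, for which
$(n_1\cdots n_k)^*\equiv a\pmod q$. Then $\sum_a f(a)=1$ and
$\sum_a f(a)\chi(a)=S_{X_1}(\chi)\cdots S_{X_k}(\chi)$. By orthogonality,
\begin{equation}
\label{eq:Pars}
\sum_\chi\left|S_{X_1}(\chi)\cdots S_{X_k}(\chi)\right|^2
=\varphi(q)\sum_{a\in\Z_q^*}f(a)^2.
\end{equation}

\begin{lemma}
\label{lem:mean}
If $k$ is fixed and $q\le X_1\cdots X_k\le q^2$, then the sum~\eqref{eq:Pars} is
at most $q^{o(1)}$.
\end{lemma}

\begin{proof}
Put $X=X_1\cdots X_k$ and consider $n=n_1\cdots n_k$ with $n^*\equiv a\pmod q$.
There are at most $2X/q$ choices for $n^*$, at most $\#\cD$ choices for $n/n^*$,
and then at most $\tau(n)^k\le q^{o(1)}$ choices for the tuple. Thus
$f(a)\le q^{-1+o(1)}$, and so
$\sum_a f(a)^2\le\max_a f(a)\le q^{-1+o(1)}$.
\end{proof}

\subsection{Products in sets of residue classes}

We now consider the integer tuples
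\begin{equation}
\label{eq:tuples}
(m,u_1,\ldots,u_{106}),\qquad 1\le m\le N,\quad 1\le u_1,\ldots,u_{106}\le Z.
\end{equation}
Here $m$ and $105$ of the $u_i$ bring the length of the product up to $q$, and
the remaining variable provides the saving.

\begin{lemma}
\label{lem:equi}
Let $q$ be cube-free and $\cA\subseteq\Z_q^*$. The proportion of
tuples~\eqref{eq:tuples} for which the class of $(mu_1\cdots u_{106})^*$ lies in
$\cA$ is $\#\cA/\varphi(q)+o(1)$.
\end{lemma}

\begin{proof}
Let $f$ be the function defined above for the ranges~\eqref{eq:tuples}. By the
Cauchy inequality and~\eqref{eq:Pars}, in which $\chi_0$ contributes $1$,
\begin{align*}
\Bigl|\sum_{a\in\cA}f(a)-\frac{\#\cA}{\varphi(q)}\Bigr|^2
&\le\varphi(q)\sum_{a\in\Z_q^*}\Bigl(f(a)-\frac1{\varphi(q)}\Bigr)^2\\
&=\sum_{\chi\ne\chi_0}|S_N(\chi)|^2|S_Z(\chi)|^{212}.
\end{align*}
Put $\Delta=q^{-\eta/35}$. For each $\chi\ne\chi_0$ we have, omitting $\chi$
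from the notation,
\begin{equation}
\label{eq:split}
|S_N|^2|S_Z|^{212}\le\Delta^2\(|S_N|^2|S_Z|^{210}+|S_Z|^{280}\).
\end{equation}
This is clear if $|S_Z|\le\Delta$, while otherwise Lemma~\ref{lem:max} gives
$|S_N|^2\le\Delta^{70}\le\Delta^2|S_Z|^{68}$. Both $NZ^{105}$ and $Z^{140}$ lie
in $[q,q^2]$. Hence, by Lemma~\ref{lem:mean}, the sum of~\eqref{eq:split} over
$\chi\ne\chi_0$ is at most $\Delta^2q^{o(1)}=o(1)$.
\end{proof}

\section{Proof of the Main Result}
\label{sec:proof}

Let $\cA\subseteq\Z_q^*$ consist of the reduced classes that contain a product
of seven positive integers not exceeding $y$.

Take a tuple~\eqref{eq:tuples} in which $m$ is $y$-smooth, and put
$r=u_1\cdots u_{106}$. Since $\beta>3/20$, for large $q$ we have
$$
m^*\le N\le y^2\qquad\text{and}\qquad
m^*r^*Z^6\le NZ^{112}=q^{21/20+\varepsilon+o(1)}\le y^7.
$$
Lemma~\ref{lem:pack}, applied to $m^*$ and $r^*$ with $k=7$, shows that the
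class of $(mr)^*$ lies in $\cA$.

By the Mertens formula~\cite[Equation~(2.15)]{IwKow}, the proportion of $m\le N$
that are $y$-smooth is at least
$$
1-\sum_{y<p\le N}\frac1p=\gamma+o(1),\qquad\text{where}\quad
\gamma=1-\log\frac{1/4+\varepsilon}{\beta+\varepsilon}.
$$
As $(1/4+\varepsilon)/(\beta+\varepsilon)<1/(4\beta)=e^{1/2}$, we have
$\gamma>1/2$. Lemma~\ref{lem:equi} now gives
$$
\frac{\#\cA}{\varphi(q)}\ge\gamma+o(1)>\frac12
$$
for large $q$. Therefore, for every $a\in\Z_q^*$, the sets $\cA$ and
$\{ab^{-1}:b\in\cA\}$ intersect. So $a$ is a product of two elements of $\cA$,
which proves Theorem~\ref{thm:main}. \qed

\section{An Additional Result}

The modulus was required to be cube-free only in~\eqref{eq:Burg}. For $\nu=3$
that bound holds for every $q$, see~\cite{Burg3}
or~\cite[Theorem~12.6]{IwKow}, and this leads to the following variant.

\begin{theorem}
\label{thm:all}
Let $\varepsilon>0$. For every sufficiently large $q$, each reduced class
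modulo $q$ contains a product of $10$ positive integers not exceeding
$q^{1/(3e^{1/2})+\varepsilon}$.
\end{theorem}

\begin{proof}
Replace~\eqref{eq:param} by
$$
y=q^{1/(3e^{1/2})+\varepsilon},\qquad N=\rf{q^{1/3+\varepsilon}},\qquad
Z=\rf{q^{1/600}},
$$
and use $401$ variables $u_i$ in~\eqref{eq:tuples}. With $\nu=3$, the proof of
Lemma~\ref{lem:max} gives $|S_N(\chi)|\le q^{-\varepsilon/3+o(1)}\le\Delta^{200}$
for $\chi\ne\chi_0$, where $\Delta=q^{-\varepsilon/1000}$. The two cases
considered for~\eqref{eq:split} now yield
$$
|S_N|^2|S_Z|^{802}\le\Delta^2\(|S_N|^2|S_Z|^{800}+|S_Z|^{1200}\).
$$
Since $NZ^{400}$ and $Z^{600}$ lie in $[q,q^2]$, the conclusion of
Lemma~\ref{lem:equi} holds for the new tuples. Next, $N\le y^2$ and
$NZ^{405}=q^{121/120+\varepsilon+o(1)}\le y^5$, because $5/(3e^{1/2})>1.01$. So
Lemma~\ref{lem:pack} applies with $k=5$. Finally, $\log N/\log y$ again tends to
a limit smaller than $e^{1/2}$. As in Section~\ref{sec:proof}, five factors
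cover more than half of $\Z_q^*$, and hence ten cover all of it.
\end{proof}

\end{document}
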